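\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}
\def\C{{\mathbf C}}\def\P{{\mathbf P}}\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}\def\Z{{\mathbf Z}}
\let\eps\varepsilon \let\phi\varphi \let\leq\leqslant \let\geq\geqslant
\def\norm#1{\lVert#1\rVert}
\def\dnu{\,\mathrm d\nu}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\def\avol{\widehat{\vol}}

\title[Points of bounded height over finitely generated fields]
{On the number of points of bounded height\\ over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
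We extend Schanuel's asymptotic formula, with an error term, to the function
fields of regular projective arithmetic varieties of any dimension.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $K$ be a finitely generated extension of $\Q$, of transcendence
degree~$m$. Moriwaki~\cite{mor00} attached to each polarized model of $K$ a
logarithmic height on $\P^n(K)$, and showed that the number $N(T)$ of points
of height at most $T$ is finite. When $m=0$, the asymptotic behaviour of $N(T)$
is given by Schanuel's theorem~\cite{sch}. When $m\geq1$, three kinds of
results bear on the question:
\begin{itemize}
\item estimates for the number of cycles of bounded arithmetic degree give
$\log N(T)=O(T^{m+1})$, see~\cite{mor04};
\item the arithmetic Hilbert--Samuel theorem gives the logarithm of the number
of sections of sup norm at most~$1$ in the powers of a fixed ample bundle
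\cite{zhang,yuan08}, and Charles~\cite{charles} has studied densities in
these sets;
\item Chern and Vaaler~\cite{cv} counted integer polynomials in one variable,
of fixed degree $d$ and Mahler measure at most~$M$. The explicit error term of
Grizzard and Gunther~\cite{gg} is useful when $\log M\gg d^2$.
\end{itemize}
To our knowledge, no asymptotic formula for $N(T)$ itself has been published
for any field with $m\geq 1$.

\medskip

The purpose of this paper is to prove such a formula. As in the case of number
fields, one has to count lattice points in star bodies. But these bodies are
defined by the integral of a logarithm, so they are far from convex, and their
dimension grows like~$T^m$. Already for $\Q(t)$, one meets polynomials for which
$d$ and $\log M$ have the same order of magnitude.

\bigskip

Let us fix the setting. \emph{Throughout, $B$ is a regular integral scheme,
flat and projective over~$\Z$, of dimension $m+1\geq2$, with function
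field~$K$.} Such a model exists if $m=1$, or if $K$ is purely transcendental
over a number field. In general one exists after a finite extension
of~$K$~\cite{dj}, and resolution of singularities would provide one for every~$K$.
We do not treat singular models.

Put $X=B_\Q$ and let $k$ be the algebraic closure of $\Q$ in~$K$.
\emph{Let $\bar H$ be an ample hermitian line bundle on~$B$.} This means that
$H$ is ample, that its metric is smooth with positive curvature form~$\omega$,
and that $\mathrm H^0(B,dH)$ is generated by sections of sup norm $<1$ for all
large~$d$. Set
\[ \nu=\omega^m,\qquad \Delta=\nu(X(\C)),\qquad \mu=\bar H^{m+1}>0. \]
A prime divisor $\Gamma$ of $B$ has height $h(\Gamma)=(\bar H|_\Gamma)^m$,
and Moriwaki's height of $x=(x_0:\dots:x_n)\in\P^n(K)$ is
\[ h(x)=\sum_\Gamma\max_i(-\operatorname{ord}_\Gamma x_i)\,h(\Gamma)
   +\int_{X(\C)}\log\max_i|x_i|\dnu . \]

For $L\in\Pic(B)$, let $r_L$ be the rank of $\mathrm H^0(B,L)$ and put
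\[ \Lambda_L=\mathrm H^0(B,L)^{n+1},\qquad W_L=\Lambda_L\otimes\R . \]
We give $W_L$ the Haar measure for which $\Lambda_L$ has covolume~$1$. Choose a
metric on~$L$. For $f=(f_0,\dots,f_n)\in W_L$, write $|f|=\max_i|f_i|$ and
\[ h_L(f)=\bar L\cdot\bar H^m+\int_{X(\C)}\log|f|\dnu . \]
This does not depend on the metric, and it is invariant under the unit group
$\mathfrak o_k^*$. We define
\[ v_L=\vol\bigl(\{f\in W_L\,;\,h_L(f)\leq0\}/\mathfrak o_k^*\bigr), \]
with $v_L=0$ if $r_L=0$. The group $\Pic(B)$ is finitely generated
(see~\cite{kahn}), and we fix a norm on $\Pic(B)\otimes\R$.

\begin{theo}\label{main}
Let $n\geq1$ and let $A$ be a sufficiently large constant.

\textup{a)} There exists $\delta>0$ such that, as $T\to\infty$,
\[ N(T)=\bigl(1+O(e^{-\delta T})\bigr)
 \sum_{\substack{L\in\Pic(B)\\ \norm L\leq AT}} v_L\,e^{(n+1)r_LT/\Delta}. \]

\textup{b)} The logarithm of this sum is asymptotic to $\kappa T^{m+1}$, where
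\[ \kappa=\frac{n+1}{(m+1)!\,\mu^m}. \]
For each $\eps>0$, the classes with $\norm{L-(T/\mu)H}>\eps T$ account for a
proportion $O(\exp(-\delta_\eps T^{m+1}))$ of the sum, with $\delta_\eps>0$.

\textup{c)} Let $b_1,\dots,b_s$ be distinct closed points of~$B$, with residue
fields $\mathbf F_{q_i}$, and let $y_i\in\P^n(\mathbf F_{q_i})$. Among the
points of height at most~$T$, viewed as rational maps $B\dashrightarrow\P^n$,
the proportion of those which are defined at each $b_i$ and map it to $y_i$ is
\[ \prod_{i=1}^s\frac{q_i-1}{q_i^{\,n+1}}+O(e^{-\delta'T}) \]
for some $\delta'>0$.
\end{theo}

\begin{rema}
The error term saves a power of the exponential height~$e^T$. The main term is
the analogue of Schanuel's sum over ideal classes. There is no factor
$1/\zeta(n+1)$, because for $m\geq1$ almost all tuples of sections have no
common divisor. We have no closed expression for the archimedean
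volumes~$v_L$.
\end{rema}

\begin{rema}\label{ratio}
These volumes cancel in part c). They also cancel in the following consequence
of a) and~b): for every $y\in\R$,
\[ \lim_{T\to\infty}\frac{N(T+yT^{-m})}{N(T)}
   =\exp\Bigl(\frac{(n+1)\,y}{m!\,\mu^m}\Bigr). \]
\end{rema}

Here is the plan of the proof.

We show that outside a negligible set, $h_L$ hardly increases under translation
by a fundamental cell of~$\Lambda_L$. The number of lattice points is then close
to the volume. The cell is exponentially small, so the tuples to be discarded
are those which are exponentially small on a sizeable part of~$X(\C)$.

They are removed in two steps. The first one relies on the compactness of
quasi-plurisubharmonic functions and on Ikoma's arithmetic Diskant inequality
\cite{ikoma}. It shows that for almost all tuples, the bundle $L$ and the metric
defined by $f$ are close to $(T/\mu)\bar H$. This step gives no rate of
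approximation.

The second step is a packing argument. The tuples which are very small on a
given ball form a set with many disjoint translates inside a slightly larger
star body. We compare the number of translates with the increase in volume along
a sequence of levels, in the manner of the iterations of De~Giorgi and
Ko\l odziej~\cite{kol}. No knowledge of $v_L$ is required.

Both steps are stated in Section~\ref{heights}, and the theorem is deduced from
them in Section~\ref{asymptotics}. Their proofs occupy the last two sections.

\section{Geometry}

We write tensor products additively. Metrics are smooth and invariant under
complex conjugation, and $\norm s$ is the sup norm of a section~$s$. The letter
$C$ denotes positive constants which may change from line to line.

An integral section is \emph{small} if $\norm s\leq1$. We let $\hat h^0(\bar L)$
be the logarithm of the number of small sections, and
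\[ \avol(\bar L)=\limsup_{j\to\infty}\frac{\hat h^0(j\bar L)}{j^{m+1}/(m+1)!}. \]
One calls $\bar L$ \emph{big} if $\avol(\bar L)>0$, and \emph{nef} if its
curvature and its degrees on all curves of $B$ are nonnegative. These notions
extend to rational and real coefficients, see~\cite{ikoma}. If $\phi$ is a smooth
invariant function, $\bar L+\phi$ is $\bar L$ with its metric multiplied
by~$e^{-\phi}$. For a nonzero rational section $s$ of~$L$, one has
\begin{equation}\label{div}
 h(\dv s)=\bar L\cdot\bar H^m+\int\log|s|\dnu .
\end{equation}

There is a constant $c_0>0$ such that every nonzero effective divisor $F$
satisfies
\begin{equation}\label{lower}
 h(F)\geq c_0\max(1,\deg_HF_\Q).
\end{equation}
Indeed, a vertical prime divisor has height at least $\log2$. For a small
constant $t>0$ the bundle $\bar H-t$ is nef, so a horizontal prime divisor has
$h(\Gamma)\geq mt\deg_H\Gamma_\Q$.

We shall use the following known results.

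\begin{theo}\label{known}
\textup{1)} \textup{(\cite{zhang,yuan08})} One has
$\hat h^0(d\bar H)\sim\mu d^{m+1}/(m+1)!$. The intersection number of $m$ nef
classes with a bundle having a nonzero small section is nonnegative.

\textup{2)} \textup{(\cite{chen,yuan09})} Let $\bar D$ be a big hermitian
$\Q$-line bundle and $\theta>0$. There are a birational morphism
$\pi\colon B'\to B$, with $B'$ normal, projective and generically smooth, and a
nef and big hermitian $\Q$-line bundle $\bar A$ on~$B'$, such that
$\bar A^{m+1}\geq\avol(\bar D)-\theta$ and a positive multiple of
$\pi^*\bar D-\bar A$ has a nonzero small section.

\textup{3)} \textup{(\cite{ikoma})} Let $\bar A$ and $\bar P$ be nef and big
arithmetic $\R$-divisors on such a $B'$, and put
$s_i=\bar A^i\cdot\bar P^{m+1-i}$. Then $s_i>0$ and $s_i^2\geq s_{i-1}s_{i+1}$.
If all the $s_i$ are equal, $\bar A-\bar P$ is a real linear combination of
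principal divisors. Moreover,
$r=\sup\{t\,;\,\bar A-t\bar P\text{ is big}\}$ satisfies Diskant's inequality
\[ \bigl(s_m^{1/m}-r\,s_0^{1/m}\bigr)^{m+1}
   \leq s_m^{1+1/m}-s_{m+1}\,s_0^{1/m}. \]
\end{theo}

\begin{lemm}\label{stability}
Let $\bar D$ be a big hermitian $\Q$-line bundle on~$B$. Then
\[ \avol(\bar D)\leq\mu\,(\bar D\cdot\bar H^m/\mu)^{m+1}. \]
For every rational $\eta>0$ there exists $\theta>0$, independent of~$\bar D$,
with the following property. If $\bar D\cdot\bar H^m\leq\mu+\theta$ and
$\avol(\bar D)\geq\mu$, then a positive multiple of $\bar D-(1-\eta)\bar H$ has
a nonzero small section.
\end{lemm}

\begin{proof}
Take $\bar A$ as in part 2) of Theorem~\ref{known}, and $\bar P=\pi^*\bar H$.
Then $s_0=\mu$ and $s_1\leq\bar D\cdot\bar H^m$. Log-concavity gives
\[ s_i\leq\mu(s_1/\mu)^i,\qquad s_m^{m+1}\geq\mu\,s_{m+1}^m . \]
The first assertion follows on letting $\theta\to0$. Under the hypotheses of the
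second, $s_m$ and $s_{m+1}$ are both $\mu+O(\theta)$, so
$r\geq1-O(\theta^{1/(m+1)})$. For small $\theta$, a multiple of
$\pi^*(\bar D-(1-\eta)\bar H)$ therefore has a nonzero small section. It
descends to $B$, which is normal.
\end{proof}

The connected components $X_\sigma$ of $X(\C)$ are indexed by the embeddings
$\sigma$ of $k$ into~$\C$, and they all have the same measure. We normalize
$dd^c$ so that $dd^c\log|s|+c_1(\bar L)$ is the current of integration
on~$\dv s$. For $t>0$, let $\mathcal P_t$ be the set of invariant
quasi-plurisubharmonic functions $u\in L^1(\nu)$ with $dd^cu\geq-t\omega$,
equipped with the $L^1$-distance. Recall two consequences of Hartogs' lemma
(see \cite[Chapters 1 and~8]{gz}):
\begin{itemize}
\item for continuous $\phi$, the map $u\mapsto\sup_{X_\sigma}(u-\phi)$ is
continuous on~$\mathcal P_t$;
\item the set of $u\in\mathcal P_t$ such that every $\sup_{X_\sigma}u$ lies in a
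given compact interval is compact.
\end{itemize}
By homogeneity, it follows that
\begin{equation}\label{supmean}
 \int_{X_\sigma}\bigl(\sup_{X_\sigma}u-u\bigr)\dnu\leq Ct
 \qquad(u\in\mathcal P_t).
\end{equation}

Fix hermitian line bundles $\bar E_1,\dots,\bar E_\rho$ which form a basis of
$\Pic(B)$ modulo torsion, and a metric on each torsion class~$\tau$. For
$y\in\R^\rho$, we write $y\bar E=\sum y_i\bar E_i$ and $|y|=\sum|y_i|$.

\begin{prop}\label{bounded}
Every effective divisor $F$ on $B$ satisfies $\norm{\mathcal O(F)}\leq Ch(F)$.
\end{prop}

\begin{proof}
Otherwise there are bundles $\bar L_j=e_j\bar E+\bar\tau_j$ and nonzero integral
sections $g_j$ such that $h(\dv g_j)/|e_j|\to0$ and, by~\eqref{lower},
$|e_j|\to\infty$. The functions $u_j=|e_j|^{-1}\log|g_j|$ lie in a fixed
$\mathcal P_t$, and their integrals are bounded by~\eqref{div}. After multiplying
$g_j$ by a unit, we may assume that the numbers $\sup_{X_\sigma}u_j$ differ by
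$o(1)$. By~\eqref{supmean} they are then bounded. Passing to a subsequence, we
get $e_j/|e_j|\to y\neq0$ and $u_j\to u$.

By~\eqref{lower}, the mass of the current $\dv(g_j)/|e_j|$ tends to~$0$. Hence
$dd^cu=-c_1(y\bar E)$, so $u$ is smooth and $u_j\leq u+o(1)$ uniformly. Put
$\bar\xi=y\bar E+u$. Formula~\eqref{div} gives $\bar\xi\cdot\bar H^m=0$. Since
$g_j$ is a small section of $\bar L_j+|e_j|(u+o(1))$, the intersection number of
$\bar\xi$ with any $m$ nef classes is nonnegative.

Any hermitian line bundle becomes ample when a large multiple of $\bar H$ is
added to it. So $\bar A=\bar H+\theta\bar\xi$ is nef and big for small
$\theta>0$. Apply part 3) of Theorem~\ref{known} with $\bar P=\bar H$. We have
$s_1=s_0$, so the sequence $(s_i)$ is nonincreasing by log-concavity. On the
other hand,
\[ s_{i+1}-s_i=\theta\,\bar\xi\cdot\bar A^i\cdot\bar H^{m-i}\geq0 . \]
Thus the $s_i$ are equal and $\bar\xi$ is a combination of principal divisors.
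This contradicts $y\neq0$.
\end{proof}

\section{Metrizations}

From now on $T$ is large and $d=\lfloor T/\mu\rfloor$. Every $L\in\Pic(B)$ can be
written uniquely as $dH+eE+\tau$, with $e\in\Z^\rho$ and $\tau$ torsion. We give
it the metric
\[ \bar L=d\bar H+e\bar E+\bar\tau . \]
If $\norm L\leq AT$, then $|e|\leq Cd$, $c_1(\bar L)\leq Cd\,\omega$ and
$r_L\leq Cd^m$.

Choose an integer $a$ such that $\mathrm H^0(B,aH)$ is generated by sections of
norm $<1$, and such that each of the bundles
\begin{equation}\label{list}
 a\bar H,\qquad a\bar H\pm\bar E_i,\qquad a\bar H-\bar\tau
\end{equation}
is very ample on~$X$, has positive curvature and has a nonzero small section.
Then choose $d_1$ such that the following holds for $d_0\geq d_1$. The bundles
$d_0\bar H+\bar\tau$ are very ample on $X$ and positively curved, and
\begin{equation}\label{fujita}
 \mathrm H^j(X,d_0H+\tau+P-iP')=0\qquad(j>0,\ 0\leq i\leq m)
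\end{equation}
for every nef $P$ on $X$ and every $P'$ in the list~\eqref{list}. This is
possible by Fujita's vanishing theorem \cite[Theorem~1.4.35]{laz}.

Let $0<\eps_0\leq1/(4am)$. If $|e|\leq\eps_0d$, we have an isometry
\begin{equation}\label{decomp}
 \bar L=(d_0\bar H+\bar\tau)+b\,(a\bar H)+\sum_i|e_i|\,(a\bar H\pm\bar E_i),
\end{equation}
with $d_1\leq d_0<d_1+a$ and $b\geq d/(2a)$. By~\eqref{fujita} and the
Riemann--Roch theorem,
\begin{equation}\label{rank}
 r_L=\Delta\,d^m/m!+O\bigl((1+|e|)\,d^{m-1}\bigr).
\end{equation}

\begin{lemm}\label{span}
If $\eps_0$ is small enough, there exists $c>0$ such that for $|e|\leq\eps_0d$,
the space $\mathrm H^0(X,L)$ is spanned by integral sections of norm at
most~$e^{-4cd}$.
\end{lemm}

\begin{proof}
By~\eqref{fujita}, the bundles $d_0H+\tau+P$ are $0$-regular with respect to
each~$P'$. By Mumford's theorem \cite[Theorem~1.8.5]{laz}, $\mathrm H^0(X,L)$ is
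therefore spanned by products of sections of the factors in~\eqref{decomp}. Take
these sections in fixed finite generating sets, those of $aH$ being of norm at
most $e^{-\gamma}<1$. The products have norm at most
$C^{1+|e|}e^{-\gamma d/(2a)}$.
\end{proof}

We fix such a~$c$. We then decrease $\eps_0$ so that
$\eps_0\leq c\,\nu(X_\sigma)/2$, and so that~\eqref{rank} gives $r_L\geq d^m/C$
for $|e|\leq\eps_0d$.

\section{Heights}\label{heights}

In this section, and in the last two, we allow $n=0$.

Let $Z(T)$ be the number of pairs $(L,f)$ with $f\in\Lambda_L\setminus\{0\}$ and
$h_L(f)\leq T$, the tuple $f$ being taken modulo~$\mathfrak o_k^*$. Since $B$ is
regular, such a pair amounts to a point $x=(f_0:\dots:f_n)$ and an effective
divisor~$F$, the greatest common divisor of the~$f_i$. By~\eqref{div} one has
$h_L(f)=h(x)+h(F)$. Hence
\begin{equation}\label{convolution}
 Z(T)=\sum_{F\geq0}N(T-h(F)).
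\end{equation}
A nonzero component $f_i$ satisfies $h(\dv f_i)\leq h_L(f)$. By
Proposition~\ref{bounded}, if $A$ is large, only classes with $\norm L\leq AT$
contribute to~$Z(T)$. There are $O(T^\rho)$ of them. We also take $A$ so large
that they include all classes with $|e|\leq\eps_0d$. Put
\[ M_L(T)=v_L\,e^{(n+1)r_LT/\Delta},\qquad
   M(T)=\sum_{\norm L\leq AT}M_L(T). \]

We deal with the units through a partition of unity. Let $\mathfrak a$ be the
space of conjugation-invariant real vectors indexed by the embeddings~$\sigma$,
modulo constant vectors. If $f\in W_L$ does not vanish identically on any
$X_\sigma$, set
\[ \ell(f)=\bigl(\log\sup_{X_\sigma}|f|\bigr)_\sigma\in\mathfrak a . \]
The excluded tuples form a null set which meets $\Lambda_L$ only at~$0$, and we
ignore them. By Dirichlet's unit theorem, there is a compactly supported
Lipschitz function $\chi\colon\mathfrak a\to[0,1]$ whose translates under all
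elements of $\mathfrak o_k^*$ add up to~$1$. We write $\chi(f)$ for
$\chi(\ell(f))$. As $h_L(e^tf)=h_L(f)+\Delta t$, we obtain
\begin{equation}\label{sums}
 Z(T)=\sum_{\norm L\leq AT}\ \sum_{\substack{f\in\Lambda_L\\h_L(f)\leq T}}\chi(f),
 \qquad M_L(T)=\int_{h_L(f)\leq T}\chi(f)\,\mathrm df .
\end{equation}
The integral is finite by~\eqref{supmean}. A compact set $Q\subset\mathfrak a$
meets the support of only finitely many translates of~$\chi$, so for all $T'$,
\begin{equation}\label{compact}
 \vol\{f\,;\,h_L(f)\leq T',\ \ell(f)\in Q\}\leq C_Q\,M_L(T').
\end{equation}

For $f\in W_L$ and $t>0$, put
\[ u_f=\frac1d\log|f|,\qquad \eta_f(t)=\int\max(0,-t-u_f)\dnu . \]

\begin{defi}
A tuple $f\in W_L$ is \emph{admissible} if $\norm L\leq AT$, $h_L(f)\leq T$ and
$\chi(f)>0$. It is \emph{$\eps$-close} if it is admissible, $|e|\leq\eps d$ and
$\norm{u_f}_{L^1}\leq\eps$.
\end{defi}

\begin{lemm}\label{perturb}
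For $f,g\in W_L$ and $t>0$, one has
\[ h_L(f+g)\leq h_L(f)+d\,\eta_f(t)+\Delta\,e^{td}\norm g . \]
If $f$ is $\eps_0$-close and $\norm g\leq2e^{-cd}$, then
$\ell(f+g)=\ell(f)+O(e^{-cd/2})$.
\end{lemm}

\begin{proof}
For the first assertion, integrate the logarithm of the inequality
\[ |f+g|\leq\max(|f|,e^{-td})\,(1+e^{td}\norm g). \]
For the second, note that
$\sup_{X_\sigma}u_f\geq-\eps_0/\nu(X_\sigma)\geq-c/2$.
\end{proof}

The next two propositions are uniform in~$L$. They will be proved in
Sections~\ref{concentration} and~\ref{smallvalues}.

\begin{prop}\label{far}
The number of admissible points of $\Lambda_L$ is at most
$\exp((\kappa+o(1))T^{m+1})$. For every $\eps>0$ there exists $\delta>0$ such
that, for large~$T$, the set of admissible tuples which are not $\eps$-close has
volume at most $\exp((\kappa-\delta)T^{m+1})$, and contains at most that many
points of~$\Lambda_L$.
\end{prop}

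\begin{prop}\label{holes}
There exist $\eps_1\in(0,\eps_0]$ and $\delta_1>0$ with the following property.
Let $\mathcal B_L$ be the set of $\eps_1$-close tuples with
$\eta_f(2c)>e^{-\delta_1d}$. For large~$T$, the open
$e^{-3cd}$-neighbourhood of $\mathcal B_L$ for the sup norm has volume at most
$e^{-d}M_L(T)$.
\end{prop}

\section{Asymptotics}\label{asymptotics}

\begin{lemm}\label{log}
For all $n\geq0$, one has $\log Z(T)\sim\kappa T^{m+1}$.
\end{lemm}

\begin{proof}
The upper bound follows from~\eqref{sums} and Proposition~\ref{far}. Conversely,
a nonzero tuple of small sections of $d\bar H$ has height at most $d\mu\leq T$.
By Theorem~\ref{known}, there are $\exp((\kappa+o(1))T^{m+1})$ such tuples. They
satisfy $-Cd\leq\log\sup_{X_\sigma}|f|\leq0$ by~\eqref{div}, so an orbit of the
unit group contains only $O(d^{[k:\Q]})$ of them.
\end{proof}

\begin{prop}\label{cosets}
Fix an integer $q\geq1$. There exists $\delta>0$ such that the following holds
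uniformly for $\norm L\leq AT$. If $\Sigma\subset\Lambda_L$ is a coset of a
subgroup $\Lambda'\supset q\Lambda_L$ of index~$I$, then
\[ I\sum_{\substack{f\in\Sigma\\h_L(f)\leq T}}\chi(f)
 =\bigl(1+O(e^{-\delta T})\bigr)M_L(T)+O\bigl(e^{(\kappa-\delta)T^{m+1}}\bigr). \]
\end{prop}

\begin{proof}
Note that $\log I=O(T^m)$. If $|e|>\eps_1d$, Proposition~\ref{far} shows that the
sum and $M_L(T)$ are both absorbed by the last term. Assume that
$|e|\leq\eps_1d$. By Lemma~\ref{span}, the lattice $\Lambda'$ has a measurable
fundamental domain~$\Omega$, of volume~$I$, whose elements have norm
$<e^{-3cd}$.

Let $\mathcal S$ be the set of $\eps_1$-close tuples outside~$\mathcal B_L$. The
cells $f+\Omega$, for $f\in\Sigma\cap\mathcal B_L$, are disjoint and lie in the
neighbourhood of Proposition~\ref{holes}. By that proposition and
Proposition~\ref{far}, the admissible tuples outside $\mathcal S$ contribute
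only to the error terms, both in the sum and in the integral~\eqref{sums}.

By Lemma~\ref{perturb}, there is a number $\zeta=e^{-\delta_2d}$, with
$\delta_2>0$ fixed, such that for $f\in\mathcal S$ and $g\in\pm\Omega$,
\[ h_L(f+g)\leq h_L(f)+\zeta,\qquad |\chi(f+g)-\chi(f)|\leq\zeta . \]
Moreover, $\ell(f+g)$ stays in a fixed compact set. Integrating over the cells
$f+\Omega$ and using~\eqref{compact}, we get
\[ I\sum_{f\in\Sigma\cap\mathcal S}\chi(f)\leq(1+C\zeta)\,M_L(T+\zeta). \]
Conversely, if $f\in\mathcal S$ and $h_L(f)\leq T-\zeta$, then the point of
$\Sigma$ whose cell contains $f$ has height at most~$T$. Therefore
\[ I\sum_{\substack{f\in\Sigma\\h_L(f)\leq T}}\chi(f)\geq
 \int_{f\in\mathcal S,\ h_L(f)\leq T-\zeta}\chi(f)\,\mathrm df-C\zeta M_L(T). \]
Since $M_L(T\pm\zeta)=(1+O(d^m\zeta))M_L(T)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sum Proposition~\ref{cosets} over $L$, with $q=1$. In view of Lemma~\ref{log},
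this gives
\begin{equation}\label{ZM}
 Z(T)=\bigl(1+O(e^{-\delta T})\bigr)M(T).
\end{equation}
Part b) now follows from Lemma~\ref{log} and Proposition~\ref{far}.

For a), we must bound the terms of~\eqref{convolution} with $F\neq0$. Each is at
most $Z(T-h(F))$. The case $n=0$ of Lemma~\ref{log} counts effective divisors:
those of height at most $y$ number
\[ \exp\bigl((\kappa/(n+1)+o(1))\,y^{m+1}\bigr). \]

Let $0<\theta<1/2$ and $0\leq y\leq\theta T$. By b) and~\eqref{rank}, at least
half of $M(T-y)$ comes from classes with $r_L\geq T^m/C$. Thus
\[ Z(T-y)\leq2M(T-y)\leq4\exp(-yT^m/C)\,M(T), \]
with $C$ independent of~$\theta$. By~\eqref{lower}, the nonzero divisors of
height at most $\theta T$ contribute at most
\[ 4M(T)\sum_{1\leq i\leq\theta T/c_0}\exp\bigl(Ci^{m+1}-ic_0T^m/C\bigr). \]
For small fixed $\theta$, this is $O(\exp(-\delta T^m)M(T))$ for some $\delta>0$.

The remaining divisors contribute at most
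\[ \exp\Bigl(\Bigl(\kappa\max_{\theta\leq t\leq1}
 \Bigl(\frac{t^{m+1}}{n+1}+(1-t)^{m+1}\Bigr)+o(1)\Bigr)T^{m+1}\Bigr). \]
The maximum is less than~$1$ because $n\geq1$. Hence
$N(T)=(1+O(e^{-\delta T}))Z(T)$, and a) follows from~\eqref{ZM}.

We turn to c). Call a line bundle \emph{separating} if its integral sections
surject onto the direct sum of its fibres at the~$b_i$. Tensor products of
separating bundles are separating. By Serre's vanishing theorem, we can
enlarge $a$ and $d_1$ so that all factors in~\eqref{decomp} are separating. Thus
$L$ is separating when $|e|\leq\eps d$, for some $\eps>0$ depending on the~$b_i$.
The other classes are negligible by Proposition~\ref{far}.

The local rings of $B$ are factorial. So if $f$ has no common divisor, the
associated rational map is defined at $b_i$ exactly when $f(b_i)\neq0$. For
separating~$L$, the tuples such that each $f(b_i)$ is nonzero and represents
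$y_i$ form an $\mathfrak o_k^*$-invariant union of $\prod(q_i-1)$ cosets of a
subgroup of index $\prod q_i^{n+1}$. We apply Proposition~\ref{cosets} to these
cosets, with $q=\prod q_i$. The tuples with a common divisor are negligible, as
we have just shown. This proves~c).
\end{proof}

To obtain Remark~\ref{ratio}, use b) to restrict both sums to the classes with
$|e|\leq\eps d$. For these classes, \eqref{rank} gives
$r_L/\Delta=(1+O(\eps))\,T^m/(m!\,\mu^m)$. Then let $\eps\to0$.

\section{Concentration}\label{concentration}

In this section we prove Proposition~\ref{far}. We shall cover the sets in
question by a bounded number of symmetric convex bodies containing few lattice
points. By van der Corput's form of Minkowski's theorem, the volume of such a
body is at most $2^{\dim W_L}=\exp(O(T^m))$ times its number of lattice points.
So the bound for the volume will follow as well.

The functions $u_f$ attached to admissible tuples lie in a fixed
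$\mathcal P_t$. Their suprema on the various $X_\sigma$ differ by $O(1/d)$, and
the condition $h_L(f)\leq T$ gives
\[ (e/d)\bar E\cdot\bar H^m+\int u_f\dnu\leq O(1/d). \]
By~\eqref{div}, if $R$ is a large constant, the body $\norm f\leq e^{-Rd}$
contains no nonzero lattice point. For admissible $f$ outside this body, the pair
$(e/d,u_f)$ is within distance $O(1/d)$ of the set
$\mathcal K\subset\R^\rho\times\mathcal P_t$ of pairs $(y,u)$ such that
\[ |y|\leq C,\qquad y\bar E\cdot\bar H^m+\int u\dnu\leq0, \]
and such that $\sup_{X_\sigma}u$ is independent of $\sigma$ and at least $-R-1$.
By~\eqref{supmean}, the set $\mathcal K$ is compact.

Let $(y,u)\in\mathcal K$ and let $\theta>0$ be rational. Choose $y'\in\Q^\rho$
with $|y'-y|<\theta/(4a)$. Since $u$ is upper semicontinuous, we may also choose
a smooth invariant function $\phi>u$ with $\norm{\phi-u}_{L^1}\leq\theta$. Put
\begin{gather*}
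 \bar D_\theta=(1+\theta)\bar H+y'\bar E+\phi,\\
 \mathcal U_\theta=\bigl\{(y'',u'')\,;\,|y''-y'|<\theta/(4a),\
   \sup(u''-\phi)<0\bigr\}.
\end{gather*}
Then $\mathcal U_\theta$ is an open neighbourhood of $(y,u)$ in
$\R^\rho\times\mathcal P_t$, and $\bar D_\theta\cdot\bar H^m\leq\mu+O(\theta)$.

\begin{lemm}\label{deficit}
One has $\avol(\bar D_\theta)\leq\mu+O(\theta)$. If $(y,u)\neq(0,0)$, then
$\avol(\bar D_\theta)<\mu$ for all sufficiently small~$\theta$.
\end{lemm}

\begin{proof}
The first assertion follows from Lemma~\ref{stability}. Suppose that
$\avol(\bar D_\theta)\geq\mu$ along a sequence $\theta\to0$. The same lemma gives
rational numbers $\eta\to0$, integers $j\geq1$ and nonzero small sections $s$ of
$j(\bar F+\phi)$, where
\[ \bar F=(\theta+\eta)\bar H+y'\bar E . \]
Let $w=j^{-1}\log|s|$, computed with the metric of $j\bar F$. Then $w\leq\phi$,
and by~\eqref{div},
\[ 0\leq\frac{h(\dv s)}j=\bar F\cdot\bar H^m+\int w\dnu
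   \leq\bar F\cdot\bar H^m+\int\phi\dnu\leq o(1). \]
It follows that $\norm{\phi-w}_{L^1}\to0$, so $w\to u$. By
Proposition~\ref{bounded}, it also follows that the class of $F$ tends to~$0$,
so $y=0$. Consequently the curvature of $\bar F$ tends to~$0$, and so does
$\bar F\cdot\bar H^m$. Applying~\eqref{supmean} to~$w$, we see that $u$ is
locally constant, and the displayed inequalities give $\int u\dnu=0$. As $u$ has
the same supremum on all components, $u=0$.
\end{proof}

\begin{lemm}\label{inject}
Fix $\theta$, $y'$ and~$\phi$. If $|e/d-y'|<\theta/(4a)$, the number of lattice
points in the body $\{f\in W_L\,;\,|f|\leq e^{d\phi}\}$ is at most
\[ \exp\bigl((\kappa\,\avol(\bar D_\theta)/\mu+o(1))\,T^{m+1}\bigr). \]
\end{lemm}

\begin{proof}
Let $p$ be a common denominator of $\theta$ and the~$y'_i$, and let $d'$ be the
least multiple of $p$ with $d'\geq d$. The hermitian bundle
\[ d'\bigl((1+\theta)\bar H+y'\bar E\bigr)-\bar L \]
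is the sum of $|d'y'-e|+1\leq\theta d/(4a)+O(1)$ bundles from the
list~\eqref{list} and of $j\bar H$, with $j\geq\theta d/2$. Hence it has a
nonzero integral section whose norm tends to $0$ as $d\to\infty$. Once this norm
is below $\exp(-p\sup|\phi|)$, multiplication by this section maps the integral
sections of $L$ bounded by $e^{d\phi}$ injectively to small sections of
$d'\bar D_\theta$. We conclude by the definition of~$\avol$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{far}]
Fix $\theta$ and cover $\mathcal K$ by finitely many sets~$\mathcal U_\theta$.
For large~$T$, they contain $(e/d,u_f)$ for every admissible $f$ with
$\norm f>e^{-Rd}$. Each such $f$ then lies in one of the corresponding bodies of
Lemma~\ref{inject}. By Lemma~\ref{deficit}, the number of admissible lattice
points is at most $\exp((\kappa+O(\theta))T^{m+1})$. Since $\theta$ is arbitrary,
this is the first assertion.

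If $f$ is moreover not $\eps$-close, then $(e/d,u_f)$ is within $O(1/d)$ of the
compact subset of $\mathcal K$ defined by $\max(|y|,\norm u_{L^1})\geq\eps/2$.
By Lemma~\ref{deficit}, this subset is covered by finitely many sets
$\mathcal U_\theta$ with $\avol(\bar D_\theta)<\mu$, where $\theta$ now depends
on the set. Lemma~\ref{inject} gives the second assertion.
\end{proof}

\section{Small values}\label{smallvalues}

It remains to prove Proposition~\ref{holes}. We assume that $|e|\leq\eps_0d$, and
denote by $U(x,r)$ the open ball of centre $x$ and radius $r$ in $X(\C)$, for the
metric~$\omega$.

\begin{lemm}\label{ball}
There is a constant $C$ with the following property. If $f$ is $\eps_0$-close,
$r$ is small and $\eta_f(t)>C\sqrt r$, then $|f|\leq e^{-td}$ on some ball of
radius~$r$.
\end{lemm}

\begin{proof}
Put $u=u_f$ and $u^r(x)=\sup_{U(x,r)}u$. It suffices to prove that
\[ \int(u^r-u)\dnu\leq C\sqrt r, \]
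since $\max(0,-t-u^r)$ will then have a positive integral.

The function $u$ is bounded above uniformly, by~\eqref{supmean}. Working in
finitely many charts and adding a fixed smooth function, we may replace $u$ by a
plurisubharmonic function $v\leq0$ of bounded $L^1$-norm, and use Euclidean
balls. Let $v_s(x)\geq v(x)$ be the mean of $v$ on the ball of centre $x$ and
radius~$s$. If $|x'-x|\leq r$, then
\[ v(x')\leq v_{s+r}(x')\leq\Bigl(\frac s{s+r}\Bigr)^{2m}v_s(x). \]
Hence $v^r-v\leq(v_s-v)+2m(r/s)|v_s|$. For a fixed smooth cutoff function
$\psi\geq0$, we have $\int(v_s-v)\psi=\int v\,(\psi_s-\psi)=O(s)$. Now take
$s=\sqrt r$.
\end{proof}

\begin{lemm}\label{packing}
Let $x\in X(\C)$, $0<r\leq1$ and $\alpha,\beta>0$. Let $J$ be an integer with
$1\leq J\leq\eps_0d$. There is a set $\mathcal G\subset\mathrm H^0(B,L)\otimes\R$
of sections of norm at most~$\alpha$, any two of which differ by more than
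$\beta$ at some point of $U(x,r)$, such that
\[ \#\mathcal G\geq\Bigl(\frac{\vartheta\alpha}{4\beta}\Bigr)^{J^m},
   \qquad\vartheta=(r/C)^{mJ}e^{-Cdr}. \]
\end{lemm}

\begin{proof}
Let $\bar P$ be a very ample, positively curved bundle on $X(\C)$. By the theorem
of Tian and Bouche \cite{tian,bouche}, the Bergman function of $j\bar P$ lies
between two positive constants times $(j+1)^m$. By the Cauchy--Schwarz
inequality, a multiple of the Bergman kernel at $x$ is thus a section of $jP$ of
norm~$1$ whose value at $x$ has length at least~$1/C$. Apply this to the
boundedly many terms of~\eqref{decomp}, with $b$ replaced by $b-mJ\geq0$. We get
a complex section $s$ of $L-mJaH$ with $\norm s\leq1$ and $|s(x)|\geq1/C$.

Choose complex sections $p_0,\dots,p_m$ of $aH$, of norm at most~$1$, such that
$|p_0(x)|\geq1/C$ and the $z_i=p_i/p_0$ are local coordinates centred at~$x$. By
compactness this can be done uniformly in~$x$. In particular, $U(x,r)$ contains
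the closed coordinate polydisc of radius $r'=r/C$. Let $Y$ be the space of
sections
\[ g=s\,p_0^{mJ}\,\Phi(z_1,\dots,z_m), \]
where $\Phi$ is a complex polynomial of degree $<J$ in each variable. It has
dimension~$J^m$. If $|\Phi|$ is the largest modulus of a coefficient of~$\Phi$,
then $\norm g\leq J^m|\Phi|$.

Consider means over the torus $|z_1|=\dots=|z_m|=r'$. The function
$\log|sp_0^{mJ}|+Cd|z|^2$ is plurisubharmonic, so the mean of $\log|sp_0^{mJ}|$
is at least $-CJ-Cdr$. By Mahler's inequality for the coefficients of a
polynomial, the mean of $\log|\Phi(z)|$ is at least $\log|\Phi|+mJ\log(r'/2)$.
Therefore
\[ \sup_{U(x,r)}|g|\geq\vartheta\norm g\qquad(g\in Y). \]

Now take $\mathcal G$ maximal among the sets of real sections with the required
bound and separation. Any $g\in Y$ of norm at most $\alpha$ is $g_1+ig_2$, with
$g_1$ and $g_2$ real of norm at most~$\alpha$. On $U(x,r)$, each of them is within
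$\beta$ of an element of~$\mathcal G$. So the ball of radius $\alpha$ in $Y$ is
covered by $(\#\mathcal G)^2$ sets of diameter at most $4\beta/\vartheta$. The
lemma follows by comparing volumes in real dimension~$2J^m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{holes}]
Let $\lambda_0$ be a large constant. The constants $C$ below do not depend on it.
We take $\eps_1=\min(\eps_0,e^{-\lambda_0})$ and $\delta_1=1/\lambda_0$.

\emph{Step 1. The levels.} ---
Put $\lambda_j=2^j\lambda_0$, and let $j_*=O(\log d)$ be the first index with
$\lambda_{j_*}>d/\lambda_0$. For $j<j_*$, define
\[ \gamma_j=\lambda_j^{-1}+(\lambda_j/d)^{1/4},\qquad
   t_0=c,\qquad t_{j+1}=t_j+3\gamma_j . \]
Since $\sum\gamma_j\leq2\lambda_0^{-1}+7\lambda_0^{-1/4}$, we have
$t_{j_*}\leq2c$ for large~$\lambda_0$.

Let $f\in\mathcal B_L$. Then $\eta_f(t_0)\leq\norm{u_f}_{L^1}\leq e^{-\lambda_0}$,
whereas $\eta_f(t_{j_*})\geq\eta_f(2c)>e^{-\lambda_{j_*}}$. Hence there is some
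$j<j_*$ with
\[ \eta_f(t_j)\leq e^{-\lambda_j},\qquad\eta_f(t_{j+1})>e^{-2\lambda_j}. \]
Put $r_j=e^{-6\lambda_j}$ and fix an $r_j$-dense subset $\mathcal N_j$ of
$X(\C)$ with at most $Cr_j^{-2m}\leq Ce^{12md}$ elements. By Lemma~\ref{ball},
applied with radius~$2r_j$, there is a point $x\in\mathcal N_j$ such that $f$
belongs to
\[ \mathcal B_{j,x}=\bigl\{f\in\mathcal B_L\,;\,\eta_f(t_j)\leq e^{-\lambda_j},\
   |f|\leq e^{-t_{j+1}d}\text{ on }U(x,r_j)\bigr\}. \]
Let $\mathcal B'_{j,x}$ be the open $e^{-3cd}$-neighbourhood of this set. Its
elements satisfy $|f|\leq2e^{-t_{j+1}d}$ on $U(x,r_j)$.

\emph{Step 2. Disjoint translates.} ---
We apply Lemma~\ref{packing} with $r=r_j$ and
\[ \alpha=e^{-(t_j+\gamma_j)d},\qquad\beta=4e^{-t_{j+1}d},\qquad
   J=\Bigl\lfloor\frac{\gamma_jd}{20m\lambda_j}\Bigr\rfloor . \]
We have $\gamma_jd/\lambda_j\geq(d/\lambda_j)^{3/4}\geq\lambda_0^{3/4}$, so
$1\leq J\leq\eps_0d$ for large~$\lambda_0$. Since $\gamma_j\geq1/\lambda_j$ and
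$\gamma_jd\geq d^{3/4}$,
\[ \log(1/\vartheta)\leq7m\lambda_jJ+Cd\,e^{-6\lambda_j}\leq\gamma_jd-\log16 . \]
As $\alpha/(4\beta)=e^{2\gamma_jd}/16$, we obtain $\log\#\mathcal G\geq G_j$,
where
\[ G_j=\gamma_jd\,\Bigl(\frac{\gamma_jd}{40m\lambda_j}\Bigr)^m . \]

By the choice of~$\beta$, the translates $\mathcal B'_{j,x}+(g,0,\dots,0)$, for
$g\in\mathcal G$, are pairwise disjoint. Their elements are within
$2\alpha\leq2e^{-cd}$ of $\mathcal B_{j,x}$. By Lemma~\ref{perturb} with $t=t_j$,
they have height at most
\[ T+d\,e^{-\lambda_j}+2\Delta\,e^{-\gamma_jd}, \]
and their images under $\ell$ lie in a fixed compact set. Using~\eqref{compact}
and $r_L\leq Cd^m$, we find
\[ \vol(\mathcal B'_{j,x})\leq
   C\,M_L(T)\exp\bigl(Cd^{m+1}e^{-\lambda_j}-G_j\bigr). \]

\emph{Step 3. Summation.} ---
The two terms in the definition of $\gamma_j$ give two lower bounds:
\[ (40m)^mG_j\geq d^{m+1}\lambda_j^{-2m-1},\qquad
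   (40m)^mG_j\geq\gamma_j^2d^2/\lambda_j\geq d\sqrt{\lambda_0}. \]
For large~$\lambda_0$, the first shows that $Cd^{m+1}e^{-\lambda_j}\leq G_j/2$,
and the second that $G_j/2\geq(12m+2)d$. Summing over $j<j_*$ and
$x\in\mathcal N_j$, we bound the volume of the neighbourhood of $\mathcal B_L$ by
$C(\log d)\,e^{-2d}M_L(T)$. This is at most $e^{-d}M_L(T)$ for large~$T$.
\end{proof}

\end{document}
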